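\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Ph}{\mathsf P_h}
\newcommand{\I}{\mathsf I}
\newcommand{\B}{\mathsf B}
\newcommand{\J}{\mathsf J}
\newcommand{\Rv}{\mathsf R}
\newcommand{\Uz}{\mathsf U^{(0)}}
\newcommand{\Uo}{\mathsf U^{(1)}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gh}{\mathfrak g_h}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title[Eyring--Kramers formulas with arbitrary or no refreshment]
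{Eyring--Kramers formulas for the Zig-Zag process with arbitrary or no refreshment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the exponentially small eigenvalues of the Zig-Zag generator on $\T^d$ as the temperature $h$ tends to $0$, for every dimension and every Morse potential. The relative error is $O(\sqrt h)$, uniformly in the refreshment rate $\alpha$, which may depend on $h$ and may vanish identically. The prefactor contains a transmission coefficient, defined by a kinetic problem at each saddle point, which describes the crossover from ballistic to diffusive crossing at $\alpha\asymp\sqrt h$. Without refreshment it depends on the orientation of the saddle, and equals $1$ exactly when the unstable direction is a coordinate axis. We also determine the order of the decay rate of the remaining part of the semigroup.
\end{abstract}
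\maketitle

\section{Introduction}

\subsection{Purpose and motivation}
The Zig-Zag process \cite{BFR} is a piecewise deterministic Markov process designed to sample the Gibbs measure proportional to $e^{-2U/h}dx$. A particle moves with a velocity in $\{\pm1\}^d$, and each coordinate of the velocity is reversed at random when it makes the particle climb $U$. The velocity may also be resampled, at a rate $\alpha/h$. This refreshment is not needed for ergodicity \cite{BRZ} and is usually omitted in practice.

For small $h$, the transitions between the wells of $U$ are governed by exponentially small eigenvalues of the generator. Their asymptotics are known as Eyring--Kramers formulas. We refer to \cite{BGK,HKN,Mi} for reversible diffusions, to \cite{HHS,BLM} for Fokker--Planck operators, and to \cite{No} for the linear Boltzmann equation. For the Zig-Zag process with $\min\alpha>0$, Guillin and Nectoux \cite{GN} proved that there are as many small eigenvalues as wells. In dimension one and without refreshment, Monmarch\'e \cite{Mo} computed the mean time needed to leave a well.

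The work closest to ours is that of Le Peutrec, Michel and Nectoux \cite{LMN}. For $d=1$, a generic Morse potential and a fixed $\alpha$, they obtain complete expansions of the small eigenvalues. The prefactor has order $h$ if $\alpha$ is positive at the critical points of $U$ (their main result, Theorem~3), and order $\sqrt h$ if it vanishes there (their Theorem~4). In the second case they leave open whether there are other eigenvalues close to the imaginary axis. Their proof is a reduction to a scalar Witten Laplacian, which is specific to $d=1$.

We prove here a single formula, valid in every dimension, without genericity assumption, and uniformly over all refreshment rates down to $\alpha=0$ (Theorem~\ref{th:main}). We also exclude the extra eigenvalues (Theorem~\ref{th:gap}). The main difficulty is the regime $\alpha=O(\sqrt h)$ in dimension $d\ge2$. The crossing of a saddle is then neither diffusive nor deterministic. Moreover, for $\alpha=0$ all the jump rates vanish at the critical points, so the uniform coercivity in the velocity used in \cite{GN} is lost.

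The proof goes as follows. We set up a Grushin problem, as in \cite{LMN}, but with crude quasimodes which depend only on the position. The effective matrix is then a flux--flux correlation of the kind used in reaction rate theory \cite{Ya,Ch}. The key step is a weighted resolvent estimate, uniform in $\alpha$. Away from the critical points it comes from a multiplier. Near them we use compactness and propagation along trajectories, as is done for degenerate Boltzmann equations in \cite{HL}, together with an algebraic argument related to the reachability analysis of \cite{BRZ}. This estimate allows us to replace $U$ by its quadratic part at each saddle. The use of velocity reversal to obtain real eigenvalues comes from \cite{HHS}.

\subsection{Setting}
Let $d\ge1$ and $\V=\{\pm1\}^d$, with the uniform probability $dv$. We write $\B_i$ for the operator which reverses $v_i$, $\pi_v$ for the average in $v$, $f^\perp=f-\pi_vf$, and $b_\pm=\max(0,\pm b)$. Let $U$ be a smooth Morse function on $\T^d=\R^d/\mathbb Z^d$. On $L^2(\T^d\times\V)$ we consider
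\[
\Ph=-v\cdot(h\nabla+\nabla U)+2\sum_{i=1}^d(v_i\partial_iU)_+(\I-\B_i)+\alpha(\I-\pi_v),
\]
with domain $\{f\in L^2:\ v\cdot\nabla f\in L^2\}$. The Zig-Zag generator is $-h^{-1}e^{U/h}\Ph e^{-U/h}$, and for $d=1$ the operator $\Ph$ is that of \cite{LMN}. We fix $K>0$, and our only assumption on the refreshment is
\begin{equation}\label{eq:alpha}
\alpha\ge0,\qquad \|\alpha\|_{C^2(\T^d)}\le K .
\end{equation}
All constants, including those implicit in $O(\cdot)$ and $\asymp$, are independent of $h$ and of $\alpha$. In particular $\alpha$ may depend on $h$. Statements involving $h$ are meant for $h\le h_0(U,K)$.

Let $\Uz$ be the set of the $n_0$ local minima of $U$, and $\Uo$ the set of its critical points of index one. (In \cite{LMN} this notation refers to $-U$.) Let $H_p$ be the Hessian of $U$ at a critical point $p$. For $s\in\Uo$, let $-\mu_s$ be the negative eigenvalue of $H_s$ and $\xi_s$ a corresponding unit eigenvector. We choose any local minimum $m_\pm(s)$ in the component of $\{U<U(s)\}$ which contains $s\pm t\xi_s$ for small $t>0$, and we view $s$ as an edge between $m_+(s)$ and $m_-(s)$. Components of sublevel sets merge only at points of $\Uo$. By induction on the critical values, it follows that
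\begin{equation}\label{eq:chain}
\begin{gathered}
\text{two minima in the same component of $\{U<\sigma\}$}\\
\text{are joined by a path of edges $s$ with $U(s)<\sigma$.}
\end{gathered}
\end{equation}

\subsection{Main results}
We first separate the small eigenvalues from the rest of the spectrum. Set
\[
\gh=\frac{h}{\sqrt h+\alpha_*},\qquad \alpha_*=\max\{\alpha(p):\ \nabla U(p)=0\}.
\]
Thus $\gh\ge ch$ in all cases, and $\gh=\sqrt h$ without refreshment.

\begin{theorem}\label{th:gap}
There exist $c,C>0$ such that, under \eqref{eq:alpha}, the spectrum of $\Ph$ in $\{\Re z\le c\gh\}$ consists of $n_0$ real semisimple eigenvalues $0=\lambda_{1,h}\le\dots\le\lambda_{n_0,h}\le e^{-c/h}$, counted with multiplicity. Their spectral projectors $\Pi_\lambda$ satisfy $\|\Pi_\lambda\|\le C$ and
\begin{equation}\label{eq:semigroup}
\Big\|e^{-t\Ph}-\sum_\lambda e^{-t\lambda}\Pi_\lambda\Big\|\le Ce^{-c\gh t},\qquad t\ge0 .
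\end{equation}
The order $\gh$ is optimal in \eqref{eq:semigroup}: the left-hand side is at least $1/2$ for $t\le c/\gh$.
\end{theorem}

To describe the prefactors we need a model problem. Given a function $\Phi(y)$ and a rate $\gamma\ge0$, define
\begin{align}
A&=-v\cdot\nabla+\sum_i(v_i\partial_i\Phi)_+(\I-\B_i)+\gamma(\I-\pi_v),\label{eq:A}\\
\D(f)&=\int\Big(\frac14\sum_i|\partial_i\Phi|\,|f-\B_if|^2+\gamma|f^\perp|^2\Big)e^{-\Phi}\,dy\,dv .\notag
\end{align}
Let $H$ be an invertible real symmetric matrix with exactly one negative eigenvalue $-\mu$, and let $\xi$ be a corresponding unit eigenvector. We write $A_0$ and $\D_0$ when $y\in\R^d$, $\Phi=\Phi_0:=\frac12y\cdot Hy$ and $\gamma$ is constant. Set
\[
Z(H)=\int_{\xi^\perp}e^{-\Phi_0(y')}dy'=(2\pi)^{\frac{d-1}2}\sqrt{\mu/|\det H|}.
\]

\begin{proposition}\label{prop:kappa}
There is a unique real $q\in L^2_\loc(\R^d\times\V)$ such that
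\[
A_0q=0,\qquad q-\one_{\{\xi\cdot y>0\}}\in L^2(e^{-\Phi_0}dy\,dv),
\]
and it satisfies $0\le q\le1$. The \emph{transmission coefficient} $\kappa(H,\gamma):=2\D_0(q)/Z(H)$ has the following properties.
\begin{enumerate}
\item[(a)] For fixed $H$, $\kappa(H,\gamma)\asymp(1+\gamma)^{-1}$ on $[0,\infty)$. As $\gamma\to\infty$, $\kappa(H,\gamma)=\gamma^{-1}\sqrt{2\mu/\pi}+O(\gamma^{-2})$.
\item[(b)] If $\xi$ is parallel to a coordinate axis, then $\kappa(H,\gamma)=\big(1+\gamma\sqrt{\pi/(2\mu)}\big)^{-1}$.
\item[(c)] Otherwise $\kappa(H,\gamma)\le\int_\V|v\cdot\xi|\,dv<1$. Moreover, for $\mu\le\frac12$, $\kappa(H,\gamma)\le C\sqrt\mu\,|\log\mu|$, where $C$ depends only on $\xi$ and on the restriction of $H$ to $\xi^\perp$.
\end{enumerate}
\end{proposition}

The function $q$ plays the role of the committor between the two valleys of $\Phi_0$. We give the graph $(\Uz,\Uo)$ the masses and conductances
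\begin{equation}\label{eq:MC}
M_h(m)=\frac{(\pi h)^{d/2}}{\sqrt{\det H_m}}\,e^{-\frac2hU(m)},\qquad
C_h(s)=\frac h2\,\kappa\Big(H_s,\frac{\alpha(s)}{\sqrt{2h}}\Big)\frac{(\pi h)^{\frac{d-1}2}\sqrt{\mu_s}}{\sqrt{|\det H_s|}}\,e^{-\frac2hU(s)} .
\end{equation}
For $a:\Uz\to\mathbb C$, put $\delta_sa=a(m_+(s))-a(m_-(s))$ and
\[
\mathcal E_h(a)=\sum_{s\in\Uo}C_h(s)|\delta_sa|^2,\qquad \mathcal N_h(a)=\sum_{m\in\Uz}M_h(m)|a(m)|^2 .
\]
Let $0=\beta_{1,h}<\beta_{2,h}\le\dots\le\beta_{n_0,h}$ be the eigenvalues of $\mathcal E_h$ with respect to $\mathcal N_h$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $d\ge1$ and let $U$ be any smooth Morse function on $\T^d$. Then, uniformly in $\alpha$ satisfying \eqref{eq:alpha},
\[
\lambda_{k,h}=\big(1+O(\sqrt h)\big)\beta_{k,h},\qquad k=1,\dots,n_0 .
\]
\end{theorem}

In particular $0$ is simple. If $n_0\ge2$, \eqref{eq:semigroup} gives $\|e^{-t\Ph}-\Pi_0\|\le Ce^{-t\lambda_{2,h}}$ for all $t\ge0$, where $\Pi_0$ is the orthogonal projector on $\mathbb Ce^{-U/h}$.

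For generic potentials the $\beta_{k,h}$ can be read off from a labelling of the minima as in \cite{HKN,HHS}. Assume that $U$ has a unique global minimum $\underline m$. For $m\in\Uz\setminus\{\underline m\}$, let $\sigma(m)$ be the largest $\sigma$ such that $m$ is the only lowest point of its component of $\{U<\sigma\}$, and let $\mathsf C(m)$ be this component. Set $S(m)=\sigma(m)-U(m)$. Let $\mathbf j(m)$ be the set of $s\in\Uo$ with $U(s)=\sigma(m)$ such that exactly one of $m_\pm(s)$ lies in $\mathsf C(m)$. It is nonempty by \eqref{eq:chain}.

\begin{corollary}\label{cor:EK}
If moreover the sets $\mathbf j(m)$ are pairwise disjoint, the nonzero small eigenvalues of $\Ph$ can be labelled by the minima $m\ne\underline m$ so that
\[
\lambda_h(m)=\big(1+O(\sqrt h)\big)\,\frac12\sqrt{\frac h\pi}\sum_{s\in\mathbf j(m)}\kappa\Big(H_s,\frac{\alpha(s)}{\sqrt{2h}}\Big)\sqrt{\frac{\mu_s\det H_m}{|\det H_s|}}\ e^{-\frac2hS(m)} .
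\]
\end{corollary}

Without refreshment the prefactor has order $\sqrt h$. By Proposition~\ref{prop:kappa}(b,c), for $d\ge2$ it is then not determined by the eigenvalues of the Hessians, even up to a bounded factor. If $\alpha(s)>0$ is fixed, the contribution of $s$ to the prefactor is equivalent, by (a), to $\frac{h\mu_s}{\pi\alpha(s)}\sqrt{\det H_m/|\det H_s|}$, and the orientation disappears.

\subsection{The one-dimensional case and the scope of the results}
For $d=1$ the error can be made exponentially small.

\begin{theorem}\label{th:1d}
Let $d=1$ and let $r>0$ be small and fixed. Then $\lambda_{k,h}=(1+O(e^{-c/h}))\beta_{k,h}$ for all $k$, uniformly under \eqref{eq:alpha}, if \eqref{eq:MC} is replaced by
\[
M_h(m)=\int_{|x-m|<r}e^{-\frac2hU}dx,\qquad C_h(s)=h^2\Big(\int_{|x-s|<r}(2|U'|+\alpha)\,e^{\frac2hU}dx\Big)^{-1}.
\]
\end{theorem}

For a fixed smooth $\alpha$, Laplace's method expands these integrals to all orders in $\sqrt h$. For generic $U$ one thus recovers complete expansions as in \cite{LMN}.

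\begin{remark}
Our leading constants for $d=1$ are twice those printed in the February 2022 version of \cite{LMN}. The difference comes from the formula quoted there for the Witten Laplacian, where $1/(2\pi)$ should read $1/\pi$. For $\alpha=0$, our value of $h/\lambda_h(m)$ in a double well agrees with the mean exit time $\sqrt{8\pi\varepsilon/U''(m)}\,e^{S(m)/\varepsilon}$ of \cite[Theorem~1]{Mo}, where $\varepsilon=h/2$.
\end{remark}

\begin{remark}
For $d\ge2$ we obtain neither a complete expansion nor a closed formula for $\kappa$ outside case (b). We do not treat the Bouncy Particle Sampler, which coincides with the Zig-Zag process only for $d=1$. For that process Theorem~\ref{th:gap} is in general false when $\alpha=0$ and $d\ge2$. Indeed, if $U$ is radial near a minimum $m$, then $(x-m)\wedge v$ is conserved near $m$. Cutting off functions of this quantity gives arbitrarily many orthogonal quasimodes with exponentially small errors, which is incompatible with \eqref{eq:semigroup}.
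\end{remark}

\section{Reduction to a finite dimensional problem}
In this section we prove the resolvent estimate and Theorem~\ref{th:gap}.

\subsection{A change of variables and two weighted norms}
Set $\ell=\sqrt{h/2}$, $x=\ell y$, $\Phi(y)=2U(x)/h$ and $\gamma(y)=\alpha(x)/(2\ell)$. The map $f\mapsto\ell^{-d/2}e^{-U(x)/h}f(x/\ell,v)$ is unitary from $L^2(e^{-\Phi}dy\,dv)$, on the dilated torus, onto $L^2(\T^d\times\V)$. It transforms $2\ell A$ into $\Ph$, with $A$ as in \eqref{eq:A}. Points and sets keep their names after dilation. We have $\nabla^2\Phi(y)=\nabla^2U(x)$ and
\begin{equation}\label{eq:gamma}
\gamma\le C/\ell,\qquad|\nabla\gamma|\le C,\qquad|\nabla^2\gamma|\le C\ell,\qquad|\nabla\gamma|^2\le C\ell\gamma .
\end{equation}
The last bound is the inequality $|\nabla\alpha|^2\le C\alpha$ for nonnegative functions with bounded Hessian.

We treat together this \emph{torus case} and the \emph{model case} $A=A_0$. In the latter, $H$ is fixed and constants are uniform in $\gamma\in[0,\infty)$. Integrals with no measure indicated, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $e^{-\Phi}dy\,dv$.

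Let $\Rv f(y,v)=f(y,-v)$. An integration by parts gives
\[
A^*=\Rv A\Rv=v\cdot\nabla+\sum_i(v_i\partial_i\Phi)_-(\I-\B_i)+\gamma(\I-\pi_v).
\]
We have $2\Re(\bar fAf)=A|f|^2+\Gamma(f)$, where
\[
\Gamma(f)=\sum_i(v_i\partial_i\Phi)_+|f-\B_if|^2+\gamma\int_\V|f(y,v)-f(y,v')|^2dv',\qquad\int\Gamma(f)=2\D(f).
\]
Hence, if $f$ and $v\cdot\nabla f$ are in $L^2_\loc$, $w(y,v)$ is real and Lipschitz, $wf$ has compact support, and $\omega\in\R$, then
\begin{equation}\label{eq:id}
2\Re\la(A-i\omega)f,wf\ra=\int w\,\Gamma(f)+\int|f|^2A^*w .
\end{equation}
With $w=1$ this reads $\Re\la(A-i\omega)f,f\ra=\D(f)$. On the torus $A$ is a bounded perturbation of a generator of a group, so it is maximal accretive.

Define
\[
W=(1+|\nabla\Phi|^2)^{1/2},\qquad N=W+\gamma,\qquad\rho=W^2/N\le N,
\]
and the dual norms
\[
\|f\|_+^2=\int\rho|\pi_vf|^2+N|f^\perp|^2,\qquad\|g\|_-^2=\int\rho^{-1}|\pi_vg|^2+N^{-1}|g^\perp|^2 .
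\]
Both are invariant under $\Rv$. Since $N^2\le2W^2+2\gamma N$, we have $N\le2(\rho+\gamma)$, and so
\begin{equation}\label{eq:plus}
\int\rho|f|^2\le\|f\|_+^2\le2\int\rho|f|^2+2\D(f).
\end{equation}

For a critical point $p$, set $\Lambda_p=1+\gamma(p)$ and $B_p=B(p,r/\ell)$, where $r>0$ is small and fixed. In the model case $p=0$ and $B_p=\R^d$. On $B_p$ we have $W\asymp\la y-p\ra$, where $\la y\ra=(1+|y|^2)^{1/2}$. By \eqref{eq:gamma} we also have $N\asymp\Lambda_p+|y-p|$ there. Thus
\begin{equation}\label{eq:weights}
c\Lambda_p\le N\le C\Lambda_pW,\qquad c/\Lambda_p\le\rho\le CW^2/\Lambda_p\qquad\text{on }B_p .
\end{equation}
Outside these balls, $W\asymp N\asymp\rho\asymp1/\ell$. Let $\tau=\max_p\Lambda_p$. In the torus case $\tau\le C/\ell$ and $\ell/\tau\asymp\gh$. In both cases $\rho\ge c/\tau$, whence
\begin{equation}\label{eq:L2}
\|f\|\le C\sqrt\tau\,\|f\|_+,\qquad\|g\|_-\le C\sqrt\tau\,\|g\| .
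\end{equation}

\subsection{An adapted family of quasimodes}
Let $\Omega_m$ be the basin of attraction of $m\in\Uz$ for the flow of $-\nabla U$. These open sets cover the torus up to a null set. Fix a radial $\vartheta\in C_c^\infty(B(0,1))$ with $\vartheta\ge0$ and $\int\vartheta\,dy=1$. With convolution in the variable $y$, put
\[
\chi_m=\vartheta*\one_{\Omega_m},\qquad\chi_a=\sum_ma(m)\chi_m,\qquad j_a=v\cdot\nabla\chi_a .
\]
For $s\in\Uo$ set $\epsilon_s^2=e^{-\Phi(s)}/\Lambda_s$, and let $|a|_*^2=\sum_s\epsilon_s^2|\delta_sa|^2$. For a unit vector $\xi$ we have $\vartheta*\one_{\{\xi\cdot y>0\}}=\chi_0(\xi\cdot y)$, where $\chi_0'$ is even, nonnegative and supported in $[-1,1]$.

\begin{lemma}\label{lem:quasi}
If $r$ is small enough, the following holds.
\begin{enumerate}
\item[(i)] $\chi_m=1$ on $B_m$, and $\|\one_{B_m^c}\chi_m\|+\|\nabla\chi_m\|\le e^{-c/h}e^{-\Phi(m)/2}$. Consequently, for some $\eta=e^{-c/h}$,
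\[
\|\chi_a\|^2=(1+O(\eta))\sum_m|a(m)|^2\int_{B_m}e^{-\Phi}dy,\qquad\|j_a\|\le\eta\|\chi_a\| .
\]
\item[(ii)] There are functions $j_s$, $s\in\Uo$, odd in $v$ and supported in $B_s$, such that
\[
\Big\|j_a-\sum_s(\delta_sa)\,j_s\Big\|\le e^{-c/h}|a|_* .
\]
\item[(iii)] Take $s$ as the origin and let $j_0=v\cdot\nabla\chi_0(\xi_s\cdot y)$. On $B_s$ we have $|j_s-j_0|\le C\ell\la y\ra^2$, and $\Phi-\Phi(s)\ge c|y|^2-C$ wherever $j_s$ or $j_0$ is nonzero. Moreover $\|j_s\|_-\le C\epsilon_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $x$, $\Omega_m$ contains $B(m,2r)$. A trajectory which starts in $\Omega_m\setminus B(m,r/2)$ crosses $\partial B(m,r/2)$, so $U\ge U(m)+c$ on this set. This proves (i).

Let $x_0\notin\Uz$. If $x_0$ is not critical, the time-one map of the flow sends a small ball $O$ around $x_0$ into a single component of $\{U<U(x_0)\}$. If $x_0$ is critical, fix a small ball $O'$ around it. A trajectory which starts in a much smaller ball $O$ and does not converge to $x_0$ leaves $O'$, and $U$ drops by a fixed amount on the way. It therefore meets $O'\cap\{U<U(x_0)\}$. If the index of $x_0$ is at least $2$, this set lies in a single component of $\{U<U(x_0)\}$, by the Morse lemma. If $x_0=s\in\Uo$, the local stable manifold $\Sigma_s$ cuts $O$ into two halves $O_\pm$, and the trajectories from $O_\pm$ enter the component which contains $m_\pm(s)$.

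By \eqref{eq:chain}, there is thus $\sigma<U(x_0)$ such that the minima whose basins meet $O$ are joined to each other by edges $s'$ with $U(s')\le\sigma$. If $x_0=s$, the statement is instead that those whose basins meet $O_\pm$ are so joined to $m_\pm(s)$. After shrinking $O$ we may assume that $U\ge\sigma+c$ on $O$.

If $x_0\notin\Uo$, then on the concentric ball of half the radius we get
\[
|\nabla\chi_a|\le C\sum_{U(s')\le\sigma}|\delta_{s'}a| .
\]
The norm of $j_a$ on that ball is therefore at most $e^{-c/h}|a|_*$. If $x_0=s$, the same bound holds for $\chi_a-(\delta_sa)\chi_s$, where $\chi_s=\vartheta*\one_{O_+}$. Take $r$ small enough for this to apply on every $B_s$, and set $j_s=\one_{B_s}v\cdot\nabla\chi_s$. Near a minimum $j_a=0$. A finite covering of the complement of $\bigcup_sB_s$ now gives (ii).

In the variable $y$, $\Sigma_s$ is a graph over $\xi_s^\perp$ on which $\xi_s\cdot y=O(\ell|y|^2)$. So the symmetric difference of $O_+$ and $\{\xi_s\cdot y>0\}$ has measure $O(\ell\la y\ra^2)$ in $B(y,1)$. This gives the first claim of (iii). The second follows from Taylor's formula, since $j_s$ and $j_0$ are supported within distance $1$ of $\Sigma_s$ and $\xi_s^\perp$ respectively. The last one then follows from $\pi_vj_s=0$ and \eqref{eq:weights}.
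\end{proof}

\subsection{Localization and rigidity}
The first lemma reduces the resolvent estimate to bounded neighbourhoods of the critical points.

\begin{lemma}\label{lem:hardy}
There are $R,C>0$ such that, in both cases, for all $\omega\in\R$ and all compactly supported $f$ with $f,\,v\cdot\nabla f\in L^2$,
\[
\|f\|_+^2\le C\|(A-i\omega)f\|_-^2+C\sum_p\int_{B(p,R)}\frac{|f|^2}N .
\]
\end{lemma}

\begin{proof}
Let $g=(A-i\omega)f$, $X^2=\int\rho|f|^2$ and $w=v\cdot\nabla\Phi/N$. Since $\nabla^2\Phi$ and $\nabla N$ are bounded, we have $|w|\le C$, $|\nabla w|\le C/N$ and $Nw^2\le C\rho$. Also
\[
A^*w=v\cdot\nabla w-\frac2N\sum_i(v_i\partial_i\Phi)_-^2+\gamma w .
\]
We insert this in \eqref{eq:id}. We have $\|wf\|_+^2\le\int Nw^2|f|^2\le CX^2$. Since $\pi_vw=0$,
\[
\Big|\int\gamma w|f|^2\Big|\le\int\gamma|w|\,|f^\perp|\,(|f|+|\pi_vf|)\le C\D(f)^{1/2}X .
\]
It follows that
\[
\sum_i\int\frac{(v_i\partial_i\Phi)_-^2}N|f|^2\le C\big(\|g\|_-+\D(f)^{1/2}\big)X+C\D(f)+C\int\frac{|f|^2}N .
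\]
Changing $v_i$ into $-v_i$ and using $|\partial_i\Phi|\le N$, we also get
\[
\int\frac{(v_i\partial_i\Phi)_+^2}N|f|^2\le2\int\frac{(v_i\partial_i\Phi)_-^2}N|f|^2+2\int|\partial_i\Phi|\,|f-\B_if|^2 .
\]
Hence $X^2\le C(\|g\|_-^2+\D(f)+\int|f|^2/N)$, and by \eqref{eq:plus} the same bound holds for $\|f\|_+^2$. We conclude by absorption. Indeed $\D(f)\le\|g\|_-\|f\|_+$, and $1/N=\rho/W^2\le CR^{-2}\rho$ outside the balls $B(p,R)$.
\end{proof}

The second lemma replaces coercivity in the velocity. The flip $\B_i$ gives no control on the hyperplane $\{(Hy)_i=0\}$, and this hyperplane may contain whole trajectories. We show that no mass can concentrate there.

\begin{lemma}\label{lem:rigid}
Let $H$ be any invertible real symmetric matrix, $\omega_n\in\R$, and let $(F_n)$ be bounded in $L^2_\loc(\R^d\times\V)$. Assume that, in $L^2_\loc$,
\[
(v\cdot\nabla+i\omega_n)F_n\to0,\qquad(Hy)_i(F_n-\B_iF_n)\to0\quad(i=1,\dots,d).
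\]
Then a subsequence of $(F_n)$ converges in $L^2_\loc(\R^d\times\V)$ to a constant.
\end{lemma}

\begin{proof}
Let $T^t_vb=e^{i\omega_nt}b(\cdot+tv)$. Integrating along lines gives
\begin{equation}\label{eq:transport}
T_v^tF_n(\cdot,v)-F_n(\cdot,v)\to0\quad\text{in $L^2_\loc$, locally uniformly in }t\in\R .
\end{equation}
The set $O=\{y:(Hy)_i\ne0\text{ for all }i\}$ is a union of $2^d$ open convex cones. With $b_n=\pi_vF_n$, we have $F_n-b_n\to0$ in $L^2_\loc(O\times\V)$. So on small balls of $O$, $T_v^tb_n-b_n\to0$ for every $v$, uniformly for small $t$. Now $T^t_vT^{-t}_{v'}$ is the translation by $t(v-v')$, and $T_v^tT_{-v}^t=e^{2i\omega_nt}$.

The first identity shows that $b_n(\cdot+z)-b_n\to0$ on small balls of $O$, uniformly for small $z\in\R^d$. Hence $b_n$ minus its mean tends to $0$ on such balls. Along a subsequence, $F_n$ thus converges locally to a constant in each cone. If one of these constants is nonzero, the second identity forces $\omega_n\to0$. In that case \eqref{eq:transport} shows that the constants of two cones with a common facet agree, because some $v\in\V$ is transverse to the facet. In all cases there is a single constant $c_0$, and \eqref{eq:transport} holds for $F_n-c_0$.

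Let $\mathcal Z$ be the set of $(y,v)$ such that $F_n(\cdot,v)$ does not tend to $c_0$ in $L^2$ of any neighbourhood of $y$. It does not meet $O\times\V$. It is invariant under $(y,v)\mapsto(y+tv,v)$, and under the reversal of $v_i$ whenever $(Hy)_i\ne0$. Suppose that $\mathcal Z\ne\emptyset$. Choose $(y,v)\in\mathcal Z$ such that $J=\{j:(Hy)_j\ne0\}$ has maximal cardinality. Its complement $I$ is nonempty.

If $v'\in\V$ agrees with $v$ on $I$, then $(y+tv',v')\in\mathcal Z$ for all $t$. Taking $t\ne0$ small, maximality gives $(Hv')_i=0$ for all $i\in I$. As the signs $v'_j$, $j\in J$, are arbitrary, the blocks of $H$ satisfy $H_{IJ}=0$ and $H_{II}v_I=0$. By symmetry $H_{JI}=0$, so $H$ annihilates the nonzero vector $(v_I,0)$. This is a contradiction, and so $\mathcal Z=\emptyset$.
\end{proof}

\subsection{The Grushin problem and the proof of Theorem~\ref{th:gap}}
Let $\F$ be the span of the $\chi_m$, let $\Pi$ be the orthogonal projector on $\F$, and $\widehat\Pi=\I-\Pi$. The map $\J\chi=v\cdot\nabla\chi$ sends $\F$ into $\F^\perp$, and $\|\J\|\le\eta$. Since $A\chi=-\J\chi$ and $A^*\chi=\J\chi$ for $\chi\in\F$, we have on $\F\oplus\F^\perp$
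\begin{equation}\label{eq:block}
A=\begin{pmatrix}0&\J^*\\-\J&\widehat A\end{pmatrix},\qquad\widehat A=\widehat\Pi A\widehat\Pi .
\end{equation}
The operator $0\oplus\widehat A$ is accretive and is a bounded perturbation of $A$. So $\widehat A$ is maximal accretive.

\begin{proposition}\label{prop:apriori}
\textup{(i)} In the torus case, $\|f\|_+\le C\|(\widehat A-i\omega)f\|_-$ for all $f\in D(A)\cap\F^\perp$ and $\omega\in\R$.

\textup{(ii)} In the model case, $\|f\|_+\le C\|A_0f\|_-$ for all compactly supported $f$ with $f,\,v\cdot\nabla f\in L^2$.
\end{proposition}

\begin{proof}
We argue by contradiction. There are then $h_n\to0$, $\alpha_n$, $\omega_n$ in case (i), or $\gamma_n$ and $\omega_n=0$ in case (ii), and functions $f_n$ with $\|f_n\|_+=1$ such that $g_n=(A-i\omega_n)f_n$ satisfies $\|g_n\|_-\to0$. In case (i) we have used that $\|\J^*f_n\|_-\le C\tau\eta\to0$. It follows that $\D(f_n)\to0$. By Lemma~\ref{lem:hardy}, along a subsequence there is a critical point $p$ with $\int_{B(p,R)}|f_n|^2/N\ge c$.

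Take $p$ as the origin and set $F_n=\Lambda_p^{-1/2}e^{-\Phi(p)/2}f_n$ on $B_p$. These balls exhaust $\R^d$, and $\Phi-\Phi(p)\to\frac12y\cdot H_py$ in $C^1_\loc$ (with $H_p=H$ in case (ii)). By \eqref{eq:weights},
\begin{equation}\label{eq:Fn}
\int_{B_p}|F_n|^2e^{-(\Phi-\Phi(p))}dy\,dv\le C,\qquad\int_{B(0,R)}|F_n|^2dy\,dv\ge c .
\end{equation}
On bounded sets we have $N\le C\Lambda_p$. Since $\|g_n\|_-^2\ge\int|g_n|^2/N$, we get $(A-i\omega_n)F_n\to0$ in $L^2_\loc$. From $\D(f_n)\to0$ we get
\[
\Lambda_p\Big(\sum_i|\partial_i\Phi|\,|F_n-\B_iF_n|^2+\gamma|F_n^\perp|^2\Big)\to0\quad\text{in }L^1_\loc .
\]
As $\gamma\le C\Lambda_p$ on bounded sets, all the jump terms of $AF_n$, including $\gamma F_n^\perp$, tend to $0$ in $L^2_\loc$. So Lemma~\ref{lem:rigid} applies, and a subsequence of $F_n$ tends to a constant $c_0$. By \eqref{eq:Fn}, $c_0\ne0$ and $\int e^{-y\cdot H_py/2}dy<\infty$. Hence $H_p$ is positive definite, which is absurd in case (ii).

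In case (i), $p$ is a minimum and $\la f_n,\chi_p\ra=0$, that is,
\[
\int_{B_p}F_ne^{-(\Phi-\Phi(p))}dy\,dv=-\Lambda_p^{-1/2}e^{\Phi(p)/2}\la f_n,\one_{B_p^c}\chi_p\ra .
\]
The right-hand side tends to $0$ by \eqref{eq:L2} and Lemma~\ref{lem:quasi}(i). The left-hand side tends to $c_0\int e^{-y\cdot H_py/2}dy\ne0$; its tails are controlled by \eqref{eq:Fn} and by $\Phi-\Phi(p)\ge c|y|^2$ on $B_p$. This is the desired contradiction.
\end{proof}

By \eqref{eq:L2}, for $\epsilon_0$ small the estimate (i) remains true for $\widehat A-z$ when $|\Re z|\le2\epsilon_0/\tau$. Together with accretivity, this gives $\|f\|\le C\tau\|(\widehat A-z)f\|$ for $\Re z\le2\epsilon_0/\tau$. This half-plane is connected and meets the resolvent set of $\widehat A$, so it is contained in it. With $G(z)=(\widehat A-z)^{-1}$ we have obtained
\begin{equation}\label{eq:G}
\|G(z)\|\le C\tau\quad(\Re z\le2\epsilon_0/\tau),\qquad\|G(z)g\|_+\le C\|g\|_-\quad(|\Re z|\le2\epsilon_0/\tau).
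\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
By \eqref{eq:block}, $A$ differs from $0\oplus\widehat A$ by an operator of norm at most $\eta$. So its spectrum in $\{\Re z\le2\epsilon_0/\tau\}$ lies in $\{|z|\le2\eta\}$, and its resolvent is $O(\tau)$ in this half-plane when $|z|\ge\epsilon_0/\tau$. The Riesz projector $\Pi_h$ associated with the circle $|z|=\epsilon_0/\tau$ satisfies $\Pi_h=\Pi+O(\tau\eta)$. Hence it has rank $n_0$.

Since $\Rv\Pi=\Pi$, the Hermitian form $\la f,\Rv g\ra$ is a scalar product on the range of $\Pi_h$, uniformly equivalent to $\la f,g\ra$. The operator $A$ is symmetric for it, because $A^*\Rv=\Rv A$. The small eigenvalues are therefore real and semisimple, with uniformly bounded projectors. They are nonnegative by accretivity, and $A1=0$.

We now use \cite[Theorem~1.3]{Wei}: if $T$ is maximal accretive on a Hilbert space and $\|(T-i\omega)f\|\ge\Psi\|f\|$ for all $\omega\in\R$ and $f\in D(T)$, then $\|e^{-tT}\|\le e^{\pi/2-t\Psi}$ for $t\ge0$. We apply it to the restriction of $A$ to $\ker\Pi_h$. By the maximum principle its resolvent is $O(\tau)$ on the imaginary axis, so we can take $\Psi=c/\tau$. Since $\ell/\tau\asymp\gh$, this gives \eqref{eq:semigroup}.

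For the lower bound, take $p$ with $\Lambda_p=\tau$. Let $b(y)$ be supported in $B(p,1)$, with $\int be^{-\Phi}dy=0$, $\|b\|_{C^2}\le C$ and $\|b\|_{L^2(dy)}\ge c$. Set $f=b+\tau^{-1}v\cdot\nabla b$. On $B(p,1)$ we have $\gamma/\tau=1+O(1/\tau)$, so $\|Af\|\le C\|f\|/\tau$. By Lemma~\ref{lem:quasi}(i), $\|\Pi_hf\|\le e^{-c/h}\|f\|$. Therefore $\|e^{-tA}(\I-\Pi_h)f\|\ge(1-Ct/\tau-e^{-c/h})\|f\|$, which concludes the proof.
\end{proof}

\section{The model problem at a saddle point}
In this section we prove Proposition~\ref{prop:kappa}. We work in the model case and write $\Lambda=1+\gamma$ and $t=\xi\cdot y$. We fix a radial cutoff $\zeta_0\in C_c^\infty(B(0,1);[0,1])$, equal to $1$ on $B(0,1/2)$. A \emph{profile} is a nondecreasing Lipschitz function $\chi(t)$ such that $|\chi'|+|\chi-\one_{\{t>0\}}|=O(e^{-\mu t^2/2})$. Its flux is $j=v\cdot\nabla\chi=(v\cdot\xi)\chi'(t)$.

\begin{lemma}\label{lem:model}
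The function $q$ exists, is unique, and $0\le q\le1$. For each profile $\chi$, the function $u=q-\chi$ solves $A_0u=j$ and satisfies, uniformly in $\gamma$,
\begin{equation}\label{eq:decay}
\int\la y\ra^{2k}\big(|u|^2+\Lambda^2|u^\perp|^2\big)\le C_k,\qquad k\in\mathbb N .
\end{equation}
Moreover $\cc:=\D_0(q)=\la u^\perp,j\ra$.
\end{lemma}

\begin{proof}
Since $\pi_vj=0$, we have $\|\la y\ra^kj\|_-\le C_k\Lambda^{-1/2}$. Proposition~\ref{prop:apriori}(ii), conjugated by $\Rv$, gives $\|\phi\|_+\le C\|A_0^*\phi\|_-$ for $\phi\in C_c^\infty$. By the Riesz theorem there is thus a real $u$ with $A_0u=j$ in distributions and $\|u\|_+\le C\Lambda^{-1/2}$. The equation shows that $v\cdot\nabla u\in L^2_\loc$.

For $\zeta\in C_c^\infty(\R^d)$ we have $A_0(\zeta u)=\zeta j-(v\cdot\nabla\zeta)u$. The average in $v$ of the last term involves only $u^\perp$. Since $\rho N=W^2$, this gives
\[
\|(v\cdot\nabla\zeta)u\|_-\le C\big\|W^{-1}|\nabla\zeta|\,u\big\|_+ .
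\]
Apply Proposition~\ref{prop:apriori}(ii) to $\zeta u$, with $\zeta=\la y\ra^k\zeta_0(y/n)$, and let $n\to\infty$. By induction on $k$, we obtain $\|\la y\ra^ku\|_+\le C_k\Lambda^{-1/2}$. By \eqref{eq:weights} this implies \eqref{eq:decay}. Since $A_0\chi=-j$, the function $q=\chi+u$ has the required properties. Taking $w=\zeta_0(y/n)$ in \eqref{eq:id} and letting $n\to\infty$, we get $\D_0(q)=\D_0(u)=\la u,j\ra=\la u^\perp,j\ra$.

Now let $f\in L^2_\loc$ be real, with $A_0f=0$ and $f_+\in L^2$. We claim that $f_+=0$. We have $v\cdot\nabla f_+=\one_{\{f>0\}}v\cdot\nabla f$, and $b_+-b'_+\le\one_{\{b>0\}}(b-b')$ for real $b,b'$. Hence $A_0f_+\le0$. The same use of \eqref{eq:id} gives $\D_0(f_+)=0$. Since $(Hy)_i\ne0$ almost everywhere, $f_+$ does not depend on $v$. Then $v\cdot\nabla f_+\ge0$ for all $v$, so $f_+$ is constant. It is zero because $e^{-\Phi_0}$ is not integrable. Applying the claim to the difference of two solutions, to $q-1$ and to $-q$ completes the proof.
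\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:kappa}]
(a) By \eqref{eq:decay}, $\cc\le C/\Lambda$. Suppose that $\Lambda\cc\to0$ along a sequence $\gamma_n$. Then the jump terms of $A_0q_n$ tend to $0$ in $L^2_\loc$, and so does $v\cdot\nabla q_n$. By Lemma~\ref{lem:rigid}, a subsequence of $q_n$ tends to a constant $c_0$. By \eqref{eq:decay} and Fatou's lemma, $c_0-\chi\in L^2$. This is impossible, since both half-spaces $\{\pm t>0\}$ have infinite measure and $\chi-\one_{\{t>0\}}\in L^2$. So $\cc\asymp1/\Lambda$.

Next take the profile with $\chi'=\sqrt{\mu/(2\pi)}\,e^{-\mu t^2/2}$. Then $\|j\|^2=Z(H)\sqrt{\mu/(2\pi)}$, and $A_0^*j=\gamma j+\psi$, where
\[
\psi=(v\cdot\xi)^2\chi''+2\sum_i(v_i\partial_i\Phi_0)_-\,v_i\xi_i\chi' .
\]
This function is in $L^2$ and does not depend on $\gamma$. Moreover $\pi_v\psi=\chi''+\mu t\chi'=0$. Hence
\[
\|j\|^2=\la u,A_0^*j\ra=\gamma\cc+\la u^\perp,\psi\ra=\gamma\cc+O(1/\Lambda),
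\]
which gives the asymptotics as $\gamma\to\infty$.

(b) Say that $\xi=e_1$, so that $\partial_1\Phi_0=-\mu t$. For $q=q_0(t)+v_1q_1(t)$,
\begin{equation}\label{eq:1d}
A_0q=\big(-q_1'+\partial_1\Phi_0\,q_1\big)+v_1\big(-q_0'+(|\partial_1\Phi_0|+\gamma)q_1\big).
\end{equation}
So the solution is given by $q_1=\mathfrak k\,e^{-\mu t^2/2}$ and $q_0'=(\mu|t|+\gamma)q_1$, with $q_0(-\infty)=0$ and $q_0(+\infty)=1$. This forces $\mathfrak k=(2+\gamma\sqrt{2\pi/\mu})^{-1}$. Then $\cc=\la u^\perp,j\ra=Z(H)\mathfrak k$.

(c) If $\chi'$ has compact support, then $j$ is integrable, and $0\le q\le1$ gives
\[
\cc=\int qj\le\int j_+=\frac{Z(H)}2\int_\V|v\cdot\xi|\,dv\int_\R\chi'(t)e^{\mu t^2/2}dt .
\]
Letting $\chi'$ concentrate at $0$ gives $\kappa\le\int|v\cdot\xi|\,dv$. We have $\int(v\cdot\xi)^2dv=1$, and $|v\cdot\xi|$ is not constant when $\xi$ has two nonzero coordinates. So this bound is less than $1$.

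Finally take $\chi'=\frac12\sqrt\mu\,\one_{\{|t|\le\mu^{-1/2}\}}$, and write
\[
\cc=\frac12\sum_i\int\xi_iv_i\chi'\,(q-\B_iq).
\]
For fixed $t$, under the Gaussian weight on $\xi^\perp$, each $\partial_i\Phi_0$ is a Gaussian variable. Its variance does not depend on $t$ or $\mu$, and is positive because $e_i\notin\R\xi$. Also $e^{\mu t^2/2}\le\sqrt e$ on the support of $\chi'$. So the set $\{|\partial_i\Phi_0|\le\sqrt\mu\}$ contributes $O(\sqrt\mu)$ to the $i$-th integral. By the Cauchy--Schwarz inequality, its complement contributes at most
\[
C\cc^{1/2}\Big(\int_{\{|\partial_i\Phi_0|>\sqrt\mu\}}\frac{\chi'^2}{|\partial_i\Phi_0|}\Big)^{1/2}\le C\cc^{1/2}\big(\sqrt\mu\,|\log\mu|\big)^{1/2}.
\]
Hence $\cc\le C\sqrt\mu\,|\log\mu|$. As $Z(H)$ does not depend on $\mu$, the proof is complete.
\end{proof}

\section{Asymptotics of the small eigenvalues}
We return to the torus. For $s\in\Uo$, let $\cc_s$ be the constant $\cc$ of the model with $H=H_s$ and rate $\gamma(s)$. By Proposition~\ref{prop:kappa}(a), $\cc_se^{-\Phi(s)}\asymp\epsilon_s^2$. For real $z\in[0,\eta]$ we write $G=G(z)$. Since $\Rv$ commutes with $\Pi$, we have $G^*=\Rv G\Rv$.

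\subsection{Computation of the flux correlations}

\begin{proposition}\label{prop:flux}
Uniformly in $z\in[0,\eta]$, for $s,s'\in\Uo$,
\[
\la Gj_s,j_{s'}\ra=\one_{\{s=s'\}}\,\cc_se^{-\Phi(s)}+O(\ell\,\epsilon_s\epsilon_{s'}).
\]
\end{proposition}

\begin{proof}
Take $s$ as the origin and write $\Lambda=\Lambda_s$. Let $u_0$ be the model solution of $A_0u_0=j_0$ given by Lemma~\ref{lem:model} for the profile $\chi_0$. Set $u_s=\zeta u_0$, where $\zeta(y)=\zeta_0(\ell^{1/3}y)$. On the support of $\zeta$ we have $\ell|y|^3\le1$ and
\[
\Phi-\Phi(s)-\Phi_0=O(\ell|y|^3),\qquad\nabla\Phi-\nabla\Phi_0=O(\ell|y|^2),\qquad\gamma-\gamma(s)=\nabla\gamma(s)\cdot y+O(\ell|y|^2).
\]
In particular $e^{-\Phi}\asymp e^{-\Phi(s)}e^{-\Phi_0}$ there. By \eqref{eq:decay} and \eqref{eq:weights}, $\|u_s\|_+\le C\epsilon_s$.

The jump terms act only on $u_0^\perp$, so
\begin{align*}
Au_s-j_s={}&(\zeta j_0-j_s)-(v\cdot\nabla\zeta)u_0+\zeta\big(\gamma-\gamma(s)\big)u_0^\perp\\
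&+\zeta\sum_i\big[(v_i\partial_i\Phi)_+-(v_i\partial_i\Phi_0)_+\big](\I-\B_i)u_0^\perp .
\end{align*}
We estimate these terms in $\|\cdot\|_-$. On $B_s$ the weights of this norm are at most $C\Lambda$ for $\pi_vg$ and $C/\Lambda$ for $g^\perp$. The first term is odd in $v$, so it is $O(\ell\epsilon_s)$ by Lemma~\ref{lem:quasi}(iii). The second is supported in $\{|y|\ge\ell^{-1/3}/2\}$, so it is $O(\ell^k\epsilon_s)$ for every $k$, by \eqref{eq:decay}. The fourth is $O(\ell\epsilon_s)$, because $u_0^\perp=O(1/\Lambda)$ in the sense of \eqref{eq:decay}. For the same reason, the third equals
\[
e_s:=\zeta\,(\nabla\gamma(s)\cdot y)\,u_0^\perp
\]
up to $O(\ell\epsilon_s)$. Finally $\pi_ve_s=0$ and $|\nabla\gamma(s)|^2\le C\ell\Lambda$ by \eqref{eq:gamma}, so $\|e_s\|_-\le C\sqrt\ell\,\epsilon_s$.

Let $r_s=(\widehat A-z)\widehat\Pi u_s-j_s\in\F^\perp$. By \eqref{eq:block},
\begin{equation}\label{eq:rs}
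\|r_s-(Au_s-j_s)\|\le3\eta\|u_s\| .
\end{equation}
Thus $\|r_s-e_s\|_-\le C\ell\epsilon_s$ and $\|r_s\|_-\le C\sqrt\ell\,\epsilon_s$. We have $Gj_s=\widehat\Pi u_s-Gr_s$ and $G^*j_{s'}=-\Rv Gj_{s'}$. These two identities give
\begin{equation}\label{eq:second}
\la Gj_s,j_{s'}\ra=\la u_s,j_{s'}\ra+\la r_s,\Rv u_{s'}\ra-\la r_s,\Rv Gr_{s'}\ra .
\end{equation}
By \eqref{eq:G}, the last term is $O(\ell\epsilon_s\epsilon_{s'})$. Up to the same error, $r_s$ can be replaced by $e_s$ in the second term. If $s\ne s'$, the two remaining terms vanish because the supports are disjoint.

Let $s=s'$. Replacing $j_s$ by $j_0$, $e^{-\Phi}$ by $e^{-\Phi(s)}e^{-\Phi_0}$, and $\zeta$ by $1$, we obtain from \eqref{eq:decay}
\[
\la u_s,j_s\ra=\la\zeta u_0^\perp,j_s\ra=\cc_se^{-\Phi(s)}+O(\ell\epsilon_s^2).
\]
In the same way,
\[
\la e_s,\Rv u_s\ra=e^{-\Phi(s)}\int\zeta^2\,(\nabla\gamma(s)\cdot y)\,u_0^\perp\,\Rv u_0^\perp\,e^{-\Phi_0}dy\,dv+O(\ell\epsilon_s^2).
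\]
The map $(y,v)\mapsto(-y,-v)$ commutes with $A_0$ and changes $j_0$ into $-j_0$. By uniqueness it changes $u_0$ into $-u_0$. The last integrand is therefore odd, and the integral vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
For $z\in[0,\eta]$, the operator $E(z)=\J^*G(z)\J$ on $\F$ is self-adjoint, since $G^*=\Rv G\Rv$ and $\Rv\J=-\J$. Its norm is at most $C\tau\eta^2\le\eta$. By Lemma~\ref{lem:quasi}(ii,iii), \eqref{eq:G} and Proposition~\ref{prop:flux},
\[
\la E(z)\chi_a,\chi_a\ra=\la Gj_a,j_a\ra=\sum_s\cc_se^{-\Phi(s)}|\delta_sa|^2+O(\ell)|a|_*^2 .
\]
Now $C_h(s)=2\ell^{d+1}\cc_se^{-\Phi(s)}$, and $\cc_se^{-\Phi(s)}\asymp\epsilon_s^2$. Using Lemma~\ref{lem:quasi}(i) and Laplace's method for the second identity, we get, uniformly in $a$ and $z$,
\begin{equation}\label{eq:forms}
2\ell^{d+1}\la E(z)\chi_a,\chi_a\ra=(1+O(\ell))\,\mathcal E_h(a),\qquad\ell^d\|\chi_a\|^2=(1+O(h))\,\mathcal N_h(a).
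\end{equation}
Let $\nu_1(z)\le\dots\le\nu_{n_0}(z)$ be the eigenvalues of $E(z)$. They are continuous maps from $[0,\eta]$ to itself. By the min-max principle, $2\ell\nu_k(z)=(1+O(\ell))\beta_{k,h}$.

Let $z_k$ be the smallest $z\in[0,\eta]$ with $\nu_k(z)\le z$. Then $\nu_k(z_k)=z_k$ and $z_1\le\dots\le z_{n_0}$. If a value $z$ occurs $n$ times in this list, then $\dim\ker(E(z)-z)\ge n$. By \eqref{eq:block}, the map $\chi\mapsto\chi+G(z)\J\chi$ injects this kernel into $\ker(A-z)$. Since $A$ has exactly $n_0$ small eigenvalues, they are the $z_k$. Hence $\lambda_{k,h}=2\ell\nu_k(z_k)=(1+O(\sqrt h))\beta_{k,h}$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:EK}]
Let $a_m$ be the indicator function of $\Uz\cap\mathsf C(m)$, with $\mathsf C(\underline m)=\T^d$. As $m$ is the only lowest point of $\mathsf C(m)$, the $a_m$ form a basis and $\mathcal N_h(a_m)=(1+O(e^{-c/h}))M_h(m)$. If $m\ne m'$, a minimum lying in $\mathsf C(m)\cap\mathsf C(m')$ is at least as high as $m$ and $m'$, and strictly higher than one of them.

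Let $m\ne\underline m$. If $\delta_sa_m\ne0$, then $U(s)\ge\sigma(m)$, with equality exactly when $s\in\mathbf j(m)$. So $\mathcal E_h(a_m)=(1+O(e^{-c/h}))\sum_{s\in\mathbf j(m)}C_h(s)$, while $\mathcal E_h(a_{\underline m})=0$. If both $\delta_sa_m$ and $\delta_sa_{m'}$ are nonzero, with $m\ne m'$, then $2U(s)>\sigma(m)+\sigma(m')$ because $\mathbf j(m)\cap\mathbf j(m')=\emptyset$.

In this basis, the off-diagonal entries of both forms are thus exponentially smaller than the geometric means of the corresponding diagonal entries. So both forms equal their diagonal parts up to a factor $1+O(e^{-c/h})$. We conclude by the min-max principle and Theorem~\ref{th:main}.
\end{proof}

\subsection{The case of dimension one}
We prove Theorem~\ref{th:1d} by using an exact local solution in place of $u_0$. Take $s$ as the origin and $\xi_s=1$. On $B_s$ set $q=q_0+vq_1$, where
\[
q_1=\mathfrak k_se^{\Phi},\qquad q_0(y)=\mathfrak k_s\int_{-r/\ell}^y(|\Phi'|+\gamma)e^{\Phi}dy',\qquad\mathfrak k_s^{-1}=\int_{B_s}(|\Phi'|+\gamma)e^\Phi dy .
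\]
Then $\mathfrak k_s\asymp\epsilon_s^2$, and $Aq=0$ on $B_s$ by the computation \eqref{eq:1d}. Here $j_s=v\chi_0'$ exactly. Since $\Phi$ decreases away from $s$, we have $|q-\chi_0|\le C\ell^{-2}e^{\Phi-\Phi(s)}$ on $B_s$.

Let $u_s=\zeta(q-\chi_0)$ with $\zeta(y)=\zeta_0(\ell y/r)$. Then $\|u_s\|\le C\ell^{-3}\epsilon_s$. The function $Au_s-j_s=-v\zeta'(q-\chi_0)$ is supported where $\Phi\le\Phi(s)-c/h$, so its norm is at most $e^{-c/h}\epsilon_s$. Define $r_s$ as above. By \eqref{eq:rs}, $\|r_s\|\le e^{-c/h}\epsilon_s$. Moreover $\la u_s,j_s\ra=\int q_1\chi_0'e^{-\Phi}dy=\mathfrak k_s$. Hence \eqref{eq:second} gives
\[
\la Gj_s,j_{s'}\ra=\one_{\{s=s'\}}\mathfrak k_s+O(e^{-c/h}\epsilon_s\epsilon_{s'}).
\]
With the quantities of Theorem~\ref{th:1d}, we have $C_h(s)=2\ell^2\mathfrak k_s$ and $M_h(m)=\ell\int_{B_m}e^{-\Phi}dy$. So \eqref{eq:forms} holds with relative errors $O(e^{-c/h})$, and we conclude as in the proof of Theorem~\ref{th:main}. \qed

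\end{document}
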